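\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\title{On the Ramsey--Tur\'an thresholds of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey--Tur\'an number $\RT(n,F,f)$ of an $r$-uniform hypergraph $F$ is the largest number of edges in an $F$-free $r$-uniform hypergraph with $n$ vertices and independence number at most $f$. Let $\TK^r(s)$ be the $r$-uniform expansion of $K_s$, where $r+2\le s\le 2r$. Balogh and Lenz showed that $\RT(n,\TK^r(s),f)$ has order $n^r$ for some $f=o(n)$, and that it is $o(n^r)$ once $f\le n\exp(-\omega(n)(\log n)^{1-1/r})$ with $\omega(n)\to\infty$.

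We show that the transition takes place at $f=n\exp(-(\log n)^{1/2+o(1)})$ in every uniformity. We also characterize the hypergraphs $F$ with $\RT(n,F,n^{1-\eps})=o(n^r)$ for all $\eps>0$, and prove that $1-1/r$ is the optimal exponent for this class as a whole. Finally, we confirm a conjecture of Balogh and Lenz on the Ramsey--Tur\'an density of $\TK^r(s)$.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (an \emph{$r$-graph}) $F$, the \emph{Ramsey--Tur\'an number} $\RT(n,F,f)$ is the maximum number of edges in an $F$-free $r$-graph $H$ on $n$ vertices whose independence number $\alpha(H)$ is at most $f$. It is zero if there is no such $H$, and it is defined in the same way for a family of $r$-graphs. The \emph{Ramsey--Tur\'an density} of $F$ is
\[
\theta(F)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\RT(n,F,\eps n)}{n^r}.
\]
These quantities measure how much of a Tur\'an-type theorem is due to the large independent sets in its extremal examples; see \cite{SS} for a survey.

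The best known case is the graph $K_4$. Szemer\'edi \cite{Sz} and Bollob\'as and Erd\H{o}s \cite{BE} proved that $\theta(K_4)=1/8$. Sudakov \cite{Su} showed that $\RT(n,K_4,ne^{-\omega(n)\sqrt{\log n}})=o(n^2)$. Here and below, $\omega(n)$ is an arbitrary function tending to infinity. Fox, Loh and Zhao \cite{FLZ} showed that the density is still $1/8$ for $f=ne^{-o(\sqrt{\log n/\log\log n})}$, as long as $f=o(n)$. Such phase transitions for larger cliques were studied by Balogh, Hu and Simonovits \cite{BHS}.

For $r\ge3$, the subject goes back to Erd\H{o}s and S\'os \cite{ES}. They proved that the condition $\alpha(H)=o(n)$ does not affect the extremal density if every edge of $F$ shares two vertices with another edge, and they gave examples where it brings the density down to zero. Intermediate behavior was found by Frankl and R\"odl \cite{FR}; see also \cite{MR}. Much less is known about where the transitions occur. Balogh and Lenz \cite{BL} describe the following threshold problem as one of the main problems in the area.

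\begin{problem}\label{prob}
Given an $r$-graph $F$, for which functions $f$ is $\RT(n,F,f(n))=o(n^r)$?
\end{problem}

\subsection{Expansions}

The \emph{expansion} $G^+$ of a graph $G$ is the $r$-graph obtained by enlarging each edge of $G$ with $r-2$ new vertices of its own. The vertices of $G$ form its \emph{core}. We write $\TK^r(s)=K_s^+$. Tur\'an's theorem extends to these hypergraphs, by results of Mubayi \cite{Mu} and Pikhurko \cite{Pi}. One has $\theta(\TK^r(s))=0$ for $s\le r+1$ (see \cite{BL}), and the next values of $s$ give the hypergraph analogues of $K_4$.

\begin{theorem}[Balogh and Lenz, \cite{BL}]\label{thm:BL}
Let $r\ge3$ and $r+2\le s\le2r$. Then $\theta(\TK^r(s))>0$, while
\[
\RT\big(n,\TK^r(s),ne^{-\omega(n)(\log n)^{1-1/r}}\big)=o(n^r).
\]
\end{theorem}

The second assertion is proved in \cite{BL} for $r=3$, and stated there for all $r$. Our first result shows that the correct exponent does not depend on the uniformity. It answers Problem~\ref{prob} for these hypergraphs up to a factor $\sqrt{\log\log n}$ in $\log(n/f)$, which is the gap that \cite{FLZ,Su} leave for $K_4$.

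\begin{theorem}\label{thm:main}
Let $r\ge3$ and $r+2\le s\le 2r$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\RT\big(n,\TK^r(s),ne^{-\omega(n)\sqrt{\log n}}\big)=o(n^r)$.
\item $\RT\big(n,\TK^r(s),ne^{-C\sqrt{\log n/\log\log n}}\big)=\Omega(n^r)$ for every fixed $C>0$.
\end{enumerate}
\end{theorem}

Below this threshold we can find the density of every expansion. The \emph{vertex arboricity} of a graph is the least number of parts in a partition of its vertices into sets that induce forests. For $K_s$ it is $\lceil s/2\rceil$. Put $\tau_r(m)=\binom mr m^{-r}$, which is zero for $m<r$.

\begin{theorem}\label{thm:exp}
Let $r\ge3$, and let $G$ be a graph with vertex arboricity $a\ge2$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $c>0$ such that $\RT(n,G^+,f)=(\tau_r(a-1)+o(1))n^r$ whenever $n^{1-c}\le f\le ne^{-\omega(n)\sqrt{\log n}}$.
\item If $a>r$, then for every $C>0$ there is $\delta>0$ such that, for all large $n$,
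\[
\RT\big(n,\TK^r(2a),ne^{-C\sqrt{\log n/\log\log n}}\big)\ge(\tau_r(a-1)+\delta)n^r .
\]
\end{enumerate}
\end{theorem}

Let $\cF^r(s)$ be the family of $r$-graphs with a \emph{core} of $s$ vertices such that every pair of core vertices lies in an edge, and every edge contains exactly two core vertices. Thus the new vertices of different edges are now allowed to coincide.

\begin{conjecture}[Balogh and Lenz, \cite{BL}]\label{conj}
For $s>r$, we have $\theta(\cF^r(s))=\theta(\TK^r(s))$.
\end{conjecture}

\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj} is true.
\end{theorem}

\subsection{General hypergraphs}

An $r$-graph is a \emph{hyperforest} if its edges can be ordered so that each of them meets the union of the earlier ones in at most one vertex. A \emph{forest partition} of $F$ is a partition of $V(F)$ into nonempty classes $X_1,\dots,X_k$ with the following properties.
\begin{enumerate}[label=\rm({\bfseries A\arabic*})]
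\item Each edge either lies inside a class, or is \emph{crossing}, that is, meets every class at most once.
\item Each class induces a hyperforest.
\end{enumerate}
The corresponding \emph{contraction} is the $r$-graph on $[k]$ with an edge $\{i:e\cap X_i\ne\varnothing\}$ for every crossing edge $e$. Let $\cC(F)$ be the finite family of all contractions of $F$, and let $\pi(\cC(F))=\lim \mathrm{ex}(n,\cC(F))/\binom nr$ be its Tur\'an density. Slightly below the linear scale, every Ramsey--Tur\'an problem becomes an ordinary Tur\'an problem.

\begin{theorem}\label{thm:gen}
Let $r\ge3$, and let $F$ be an $r$-graph that is not a hyperforest. There is $c>0$ such that
\[
\RT(n,F,f)=\big(\pi(\cC(F))+o(1)\big)\binom nr\qquad\text{whenever}\qquad n^{1-c}\le f\le ne^{-(\log n)^{1-c}}.
\]
\end{theorem}

When this density is zero, we can say how small $f$ needs to be. Call $F$ \emph{$j$-arboreal} if it has a forest partition into at most $r$ classes, of which at most $j$ span an edge. Let $J^r_j$ be the complete $r$-partite $r$-graph with classes $X_1,\dots,X_r$ of size $r$, with $X_1,\dots,X_j$ added as edges. It is $j$-arboreal.

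\begin{theorem}\label{thm:arb}
Let $r\ge3$ and $1\le j\le r$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $F$ is $j$-arboreal, then $\RT\big(n,F,ne^{-\omega(n)(\log n)^{1-1/j}}\big)=o(n^r)$.
\item If $j\ge2$, then $\RT\big(n,J^r_j,ne^{-C(\log n/\log\log n)^{1-1/j}}\big)=\Omega(n^r)$ for every fixed $C>0$.
\end{enumerate}
\end{theorem}

The case $j=1$ goes back to Erd\H{o}s and S\'os \cite{ES}, and the analogue of (i) for graphs is due to Sudakov \cite{Su}. By (ii), each of $\frac12,\frac23,\dots,\frac{r-1}r$ is the exponent of the transition for some $r$-graph. In particular, the exponent in the following characterization cannot be lowered.

\begin{cor}\label{cor}
For $r\ge3$ and any $r$-graph $F$, the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $F$ has a forest partition into at most $r$ classes.
\item $\RT\big(n,F,ne^{-\omega(n)(\log n)^{1-1/r}}\big)=o(n^r)$ whenever $\omega(n)\to\infty$.
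\item $\RT(n,F,n^{1-\eps})=o(n^r)$ for every $\eps>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:arb} shows that (a) implies (b), and (b) implies (c) by monotonicity in $f$. Assume (c). If $F$ is a hyperforest, then (a) holds. Otherwise $\pi(\cC(F))=0$ by Theorem~\ref{thm:gen}, so some contraction of $F$ is $r$-partite. Merging the classes that belong to the same part gives (a).
\end{proof}

\noindent{\bf Our approach.} Upper bounds of this kind are usually proved by dependent random choice \cite{BHS,CFS,Su}. Applied to $k$ parts in turn, it gives the exponent $1-1/k$. We use a pigeonhole variant (Lemma~\ref{lem:key}) that tracks the number of complete $k$-partite structures with parts of size $t$. If their proportion is at least $n^{-O(1)}$, then we can replace their parts by hyperforests, one after another, provided that $\alpha(H)\le n^{1-K/t}$ for a suitable constant $K$. Convexity allows $t$ of order $(\log n)^{1/k}$. For expansions only pairs of vertices matter, and a theorem of Nikiforov \cite{Ni} allows $t$ of order $\sqrt{\log n}$ for every $k$.

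The lower bounds for expansions come from a quantitative version of the construction of Balogh and Lenz \cite{BL}, which builds on \cite{BE} and on a sparsification argument of R\"odl \cite{Ro}. For Theorem~\ref{thm:arb}, we replace the inner product of Bollob\'as and Erd\H{o}s by a random $j$-linear form.

\medskip

\noindent{\bf Notations.} From now on $r\ge3$ is fixed. Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. An $r$-graph is \emph{$g$-sparse} if any $g$ or fewer of its edges form a hyperforest. A map between finite sets is \emph{balanced} if the sizes of its fibers differ by at most one.

Suppose that we are looking for $G^+$ in an $n$-vertex $r$-graph $H$, and let $w=|V(G^+)|$. A pair of vertices is \emph{thick} if it lies in more than $wn^{r-3}$ edges of $H$. At most $wn^{r-1}$ edges contain a pair that is not thick. A thick pair lies in an edge avoiding any $w$ given other vertices, so the edges of $G^+$ through thick pairs can be chosen greedily.

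\section{Upper bounds}

In Section~\ref{sec:forest} we show that sets much larger than $\alpha(H)$ contain all small hyperforests. In Section~\ref{sec:box} we prove the pigeonhole lemma and the two counting results that feed into it. The upper bounds are deduced in Section~\ref{sec:together}.

\subsection{Hyperforests}\label{sec:forest}

The following fact is standard; see Loh \cite{Lo} for a sharp version in terms of the chromatic number.

\begin{lemma}\label{lem:forest}
Let $H$ be an $r$-graph, and let $U\subseteq V(H)$ with $|U|>rv\,\alpha(H)$. Then $H[U]$ contains every hyperforest with at most $v$ vertices.
\end{lemma}

\begin{proof}
Suppose first that there is a nonempty $W\subseteq U$ in which every vertex $x$ lies in $v$ edges of $H[W]$ that pairwise meet only in $x$. Then $|W|>v$, and we can embed the hyperforest in $W$ edge by edge. Indeed, let $x$ be the image of the old vertex of the next edge, or an unused vertex if there is none. One of the $v$ edges at $x$ contains no other used vertex. Isolated vertices are embedded last.

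Otherwise, we can delete the vertices of $U$ one at a time, so that the deleted vertex $x$ never has $v$ such edges in the current set. A maximal collection of such edges gives a set $Z_x$ of at most $(r-1)(v-1)$ other current vertices that meets every current edge through $x$. The graph that joins each $x$ to $Z_x$ is $(r-1)(v-1)$-degenerate, so it has a proper coloring with $rv$ colors. No edge of $H[U]$ is monochromatic, as one sees from its first deleted vertex. Hence $|U|\le rv\,\alpha(H)$, a contradiction.
\end{proof}

\subsection{Boxes}\label{sec:box}

Let $V$ be a set of size $n\ge2$, and let $E\subseteq V^k$. A \emph{box} of $E$ is a sequence $(T_1,\dots,T_k)$ of tuples of elements of $V$ such that $T_1\times\dots\times T_k\subseteq E$. Here a tuple may have repeated entries, and in a product it stands for its set of entries. Let $b_t(E)$ be the proportion of the elements of $(V^t)^k$ that are boxes.

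\begin{lemma}\label{lem:key}
Let $H$ be an $r$-graph on $V$, and let $F_1,\dots,F_k$ be hyperforests, each with at least one and at most $v$ vertices. Let $E\subseteq V^k$ satisfy $b_t(E)\ge n^{-\gamma}$, and suppose that
\[
rv\,\alpha(H)<n^{1-(\gamma+k(v+1))/t}.
\]
Then there are copies of $F_1,\dots,F_k$ in $H$ whose vertex sets satisfy $S_1\times\dots\times S_k\subseteq E$.
\end{lemma}

\begin{proof}
We use induction on $k$. Choose $T=(T_2,\dots,T_k)\in(V^t)^{k-1}$ uniformly at random, and let
\[
U(T)=\{x\in V:\{x\}\times T_2\times\dots\times T_k\subseteq E\}.
\]
For $k=1$ this means $U(T)=E$. We have $b_t(E)=\Ex\big[(|U(T)|/n)^t\big]$. Hence, with probability at least $n^{-\gamma}-n^{-\gamma-1}\ge n^{-\gamma-1}$, we have $(|U(T)|/n)^t\ge n^{-\gamma-1}$. In that case $|U(T)|\ge n^{1-(\gamma+1)/t}>rv\,\alpha(H)$, so $U(T)$ contains a copy of $F_1$ by Lemma~\ref{lem:forest}. This settles the case $k=1$.

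Let $k\ge2$. There are at most $n^v$ possible vertex sets for a copy of $F_1$, so one of them, say $S_1$, lies in $U(T)$ with probability at least $n^{-\gamma-1-v}$. Put $E'=\{y\in V^{k-1}:S_1\times\{y\}\subseteq E\}$. Then $T$ is a box of $E'$ exactly when $S_1\subseteq U(T)$, and so $b_t(E')\ge n^{-(\gamma+v+1)}$. The induction hypothesis, applied to $E'$ with $\gamma+v+1$ in place of $\gamma$, gives $S_2,\dots,S_k$.
\end{proof}

In our applications every tuple in $E$ has distinct entries, so $S_1,\dots,S_k$ are pairwise disjoint. The first way of counting boxes is the convexity argument of Erd\H{o}s \cite{Er}.

\begin{lemma}\label{lem:convex}
Let $E\subseteq V^k$ with $|E|\ge\eps n^k$. Then the proportion of boxes in $V^{t_1}\times\dots\times V^{t_k}$ is at least $\eps^{t_1\cdots t_k}$.
\end{lemma}

\begin{proof}
Denote this proportion by $p(t_1,\dots,t_k)$. Once the other tuples are fixed, the entries of $T_i$ must all lie in one given set. So Jensen's inequality gives $p(t_1,\dots,t_k)\ge p(t_1,\dots,1,\dots,t_k)^{t_i}$. Apply this for each $i$ in turn.
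\end{proof}

When $E$ consists of the cliques of a graph, there are many more boxes. We deduce this from the following theorem.

\begin{theorem}[Nikiforov, \cite{Ni}]\label{thm:nik}
For all $k\ge2$ and $\eps>0$ there is $c_0>0$ such that the following holds for all large $m$. Every $m$-vertex graph with at least $\eps\binom mk$ copies of $K_k$ contains a complete $k$-partite graph with parts of size $\lfloor c_0\log m\rfloor$.
\end{theorem}

\begin{lemma}\label{lem:clique}
For all $k\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for all large $n$. Let $\Gamma$ be a graph on $V$ with at least $\eps n^k$ copies of $K_k$, and let $E\subseteq V^k$ be its set of ordered $k$-cliques. Then $b_t(E)\ge1/n$ for $t=\lfloor c\sqrt{\log n}\rfloor$.
\end{lemma}

\begin{proof}
Take $c_0$ from Theorem~\ref{thm:nik}, and put $c=\sqrt{c_0/(4k)}$ and $m=\lceil e^{t/c_0}\rceil\le n$. At least a $2\eps$-proportion of the $k$-subsets of $V$ are cliques. Therefore at least an $\eps$-proportion of the $m$-subsets of $V$ contain at least $\eps\binom mk$ cliques. Each of these contains a complete $k$-partite graph with parts of size $t$. By double counting, the number of $kt$-sets that carry such a graph is at least
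\[
\eps\binom n{kt}\Big/\binom m{kt}\ge\eps(n/m)^{kt}.
\]
It follows that $b_t(E)\ge\eps m^{-kt}\ge\eps e^{-2kt^2/c_0}\ge\eps n^{-1/2}\ge1/n$.
\end{proof}

\subsection{Proofs of the upper bounds}\label{sec:together}

In this subsection $0<\eps<1$ is fixed, $n$ is large, and $H$ is an $r$-graph on an $n$-set $V$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of the upper bound in Theorem~\ref{thm:exp}(i)]
Let $G$ have vertex arboricity $a\ge2$. Suppose that $e(H)\ge(\tau_r(a-1)+\eps)n^r$ and $\alpha(H)\le ne^{-\omega(n)\sqrt{\log n}}$. We show that $G^+\subseteq H$. This covers Theorem~\ref{thm:main}(i), where $a=\lceil s/2\rceil\le r$ and $\tau_r(a-1)=0$.

Let $\Gamma$ be the graph of thick pairs. It has at least $(\tau_r(a-1)+\eps/2)n^r$ copies of $K_r$. By Zykov's theorem \cite{Zy}, a $K_a$-free graph on $n$ vertices has at most $\tau_r(a-1)n^r$ copies of $K_r$. So one must delete at least $\eps n^2/2$ edges to make $\Gamma$ free of $K_a$. By the graph removal lemma (see \cite{CF}), $\Gamma$ has at least $\eta n^a$ copies of $K_a$, where $\eta>0$ does not depend on $n$.

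Let $E$ be the set of ordered $a$-cliques of $\Gamma$. Lemma~\ref{lem:clique} gives $b_t(E)\ge1/n$ for some $t=\Theta(\sqrt{\log n})$. Partition $G$ into induced forests $G_1,\dots,G_a$. Their expansions are hyperforests. Since $n^{1-K/t}=ne^{-O(\sqrt{\log n})}$ for every constant $K$, Lemma~\ref{lem:key} applies. It gives disjoint copies of $G_1^+,\dots,G_a^+$ in $H$ such that all pairs of vertices from different copies are thick. We add the remaining edges of $G^+$ greedily.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gen}]
Let $v=|V(F)|$ and $c<1/v$. Suppose that $e(H)\ge(\pi(\cC(F))+\eps)\binom nr$ and $\alpha(H)\le ne^{-(\log n)^{1-c}}$. By supersaturation \cite{ESi}, there is a forest partition $X_1,\dots,X_k$ of $F$ whose contraction has at least $\eta n^k$ labeled copies in $H$, where $0<\eta<1$ does not depend on $n$. Let $E\subseteq V^k$ be the set of these copies.

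By Lemma~\ref{lem:convex}, $b_t(E)\ge1/n$ for $t=\lfloor(\log n/\log(1/\eta))^{1/k}\rfloor$. As $c<1/k$, Lemma~\ref{lem:key} gives copies of $F[X_1],\dots,F[X_k]$ with $S_1\times\dots\times S_k\subseteq E$. All crossing edges are then present, so $F\subseteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}(i)]
After adding isolated vertices, we may assume that $F$ has a forest partition $X_1,\dots,X_r$ in which $X_{j+1},\dots,X_r$ are independent. Let $v=|V(F)|$. Suppose that $e(H)\ge\eps n^r$ and $\alpha(H)\le ne^{-\omega(n)(\log n)^{1-1/j}}$. Let $E_0\subseteq V^r$ be the set of ordered edges of $H$, and put
\[
t=\left\lfloor\left(\frac{\log n}{2v^r\log(1/\eps)}\right)^{1/j}\right\rfloor .
\]
By Lemma~\ref{lem:convex}, the proportion of boxes of $E_0$ in $(V^t)^j\times(V^v)^{r-j}$ is at least $n^{-1/2}$. The proportion of sequences in which one of the last $r-j$ tuples has a repeated entry is at most $rv^2/n$. So we can fix $v$-sets $T_{j+1},\dots,T_r$ such that
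\[
E=\{y\in V^j:\{y\}\times T_{j+1}\times\dots\times T_r\subseteq E_0\}
\]
satisfies $b_t(E)\ge1/n$. Lemma~\ref{lem:key} gives copies of $F[X_1],\dots,F[X_j]$ with $S_1\times\dots\times S_j\subseteq E$. The sets $S_1,\dots,S_j,T_{j+1},\dots,T_r$ are pairwise disjoint and all their transversals are edges. Hence $F\subseteq H$.
\end{proof}

\section{Constructions}

Each of our constructions has a bounded number of parts and two kinds of edges. \emph{Inner} edges lie inside a part and keep the independence number small. \emph{Cross} edges meet each part at most once and supply the density.

\subsection{Sparse hypergraphs with prescribed edge types}

The inner edges come from the following quantitative form of the sparsification argument in \cite{BL,Ro}.

\begin{lemma}\label{lem:sparse}
For every $g\ge2$ there is $N_0$ such that the following holds. Let $\Omega$ be a set of size $M$, let $\beta\ge1/M$, and let $\cE\subseteq\Omega^r$ meet $U^r$ for every $U\subseteq\Omega$ with $|U|\ge\beta M$. Let $|V|=N\ge\max\{N_0,M^{8rg}\}$, and let $\phi:V\to\Omega$ be balanced. Then there is a $g$-sparse $r$-graph on $V$ with independence number at most $4\beta N$, in which every edge, suitably ordered, is mapped by $\phi$ to a tuple in $\cE$.
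\end{lemma}

\begin{proof}
Call an $r$-subset of $V$ a \emph{candidate} if some ordering of it is mapped into $\cE$. Select each candidate independently with probability $p=N^{1-r+1/(2g)}$.

Consider a minimal set of $k$ edges that is not a hyperforest. Each of its edges meets the union of the others in at least two vertices, so it spans at most $(r-1)k$ vertices. The expected number of selected sets of this kind with $k\le g$ is therefore $O(\sum_{k\le g}N^{(r-1)k}p^k)=O(\sqrt N)$. With high probability there are fewer than $N$ of them.

Now let $I\subseteq V$ with $|I|\ge4\beta N$. Each fiber of $\phi$ has at most $2N/M$ elements. Hence at least $\beta M$ fibers contain at least $\beta N/M\ge N/M^2$ elements of $I$ each. Some tuple in $\cE$ uses only these fibers, so $I$ contains at least $(N/(rM^2))^r$ candidates. The expected number of selected ones is at least $r^{-r}N^{1+1/(4g)}$. By Chernoff's inequality and a union bound over $2^N$ sets, with high probability every such $I$ contains at least $N$ selected candidates.

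Fix an outcome with both properties, and delete one edge from each minimal set of at most $g$ edges that is not a hyperforest.
\end{proof}

Taking $M=\lfloor N^{1/(8rg)}\rfloor$, $\beta=1/M$ and $\cE=\Omega^r$, we obtain for all large $N$ a $g$-sparse $r$-graph $R_g(N)$ on $N$ vertices with independence number at most $8N^{1-1/(8rg)}$. This is enough for two of the lower bounds. Here and below, we deal with divisibility by adding a bounded number of isolated vertices.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:exp}(i) and Theorem~\ref{thm:gen}]
For Theorem~\ref{thm:exp}(i), let $g=e(G)$. Take $a-1$ parts of size $N=\lfloor n/(a-1)\rfloor$ with all possible cross edges, and place $R_g(N)$ in each part. In a copy of $G^+$, some part would contain the vertices of a cycle of $G$. The corresponding edges of $G^+$ would all be inner, contradicting $g$-sparsity.

For Theorem~\ref{thm:gen}, let $g=e(F)$. Fix a large $m$ and a $\cC(F)$-free $r$-graph $K$ with $m$ vertices and at least $\pi(\cC(F))\binom mr$ edges. Blow up each vertex of $K$ into a part of size $N=\lfloor n/m\rfloor$, and place $R_g(N)$ in each part. The parts would induce a forest partition on any copy of $F$, and its contraction would be a subgraph of $K$. So the result is $F$-free, and it has at least $(\pi(\cC(F))-O(1/m))\binom nr$ edges.

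In both cases, the independence number is at most $n^{1-c}$ for $c<1/(8rg)$ and large $n$.
\end{proof}

\subsection{Concentration on a grid}

For a large integer $d$, let $Q=\{-1+(2i-1)/d:i\in[d]\}$. A uniformly random element of $Q$ is symmetric and has variance $(1-d^{-2})/3$.

\begin{lemma}\label{lem:conc}
Let $D\le d^2$ and $L\ge4$, and let $U\subseteq Q^D$ with $|U|\ge e^{-L}|Q^D|$. Then at most an $e^{-L}$-proportion of the points of $Q^D$ are at distance more than $4\sqrt L$ from $U$.
\end{lemma}

\begin{proof}
The uniform measure on $[-1,1]^D$ is the image of the standard Gaussian measure under a $1$-Lipschitz map. By Gaussian concentration (see \cite{Le}), the $1$-Lipschitz function $h(x)=\mathrm{dist}(x,U)$ on $[-1,1]^D$ satisfies
\[
\Pr(h\ge\Ex h+u)\le e^{-u^2/2}\quad\text{and}\quad\Pr(h\le\Ex h-u)\le e^{-u^2/2}\qquad\text{for all }u\ge0.
\]
The cube is the union of equal cells centered at the points of $Q^D$, and each point is within distance $\sqrt D/d\le1$ of the center of its cell. Thus $\Pr(h\le1)\ge e^{-L}$, which gives $\Ex h\le1+\sqrt{2L}$. If $z\in Q^D$ has $h(z)>4\sqrt L\ge2+2\sqrt{2L}$, then $h\ge\Ex h+\sqrt{2L}$ on the whole cell of $z$. These cells have total measure at most $e^{-L}$.
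\end{proof}

\subsection{A bilinear construction}

\begin{lemma}\label{lem:bilinear}
For all $m\ge2$ and $C>0$ there is $\delta>0$ such that the following holds for all large $N$. There are an $m$-partite graph $\Gamma$ with parts $V_1,\dots,V_m$ of size $N$, and a $3$-sparse $r$-graph $H_i$ on each $V_i$, with the following properties.
\begin{enumerate}[label=\rm({\bfseries B\arabic*})]
\item\label{B1} $\alpha(H_i)\le Ne^{-C\sqrt{\log N/\log\log N}}$ for every $i$.
\item\label{B2} $\Gamma$ has at least $\delta N^m$ copies of $K_m$.
\item\label{B3} For $i\ne i'$, no two vertices of an edge of $H_i$ are completely joined in $\Gamma$ to two vertices of an edge of $H_{i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
d=\left\lfloor\frac{\log N}{24r^2\log\log N}\right\rfloor,\qquad L=6rC\sqrt d,\qquad\rho=4\sqrt L .
\]
Let $\Omega=(Q^d)^r$, and write $x^{(1)},\dots,x^{(r)}\in Q^d$ for the blocks of $x\in\Omega$. Then $|\Omega|^{24r}\le N$ and $e^{-L}\ge1/|\Omega|$. Let $\sigma_p$ be the permutation of $\Omega$ that changes the sign of the $p$-th block. Let $\cE$ consist of all $(x_1,\dots,x_r)\in\Omega^r$ for which there is $z\in\Omega$ with $\|x_p-\sigma_pz\|\le\rho$ for every $p\in[r]$. Every such tuple satisfies
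\begin{equation}\label{eq:anti}
\big\|x_p^{(p)}+x_q^{(p)}\big\|\le2\rho\qquad\text{for all }p\ne q.
\end{equation}

Suppose that $U\subseteq\Omega$ and $|U|\ge e^{-L}|\Omega|$. By Lemma~\ref{lem:conc}, for a random $z$, all of $\sigma_1z,\dots,\sigma_rz$ are within distance $\rho$ of $U$ with probability at least $1-re^{-L}>0$. So $\cE$ meets $U^r$. Choose a map $\phi$ from $V_1\cup\dots\cup V_m$ to $\Omega$ that is balanced on each $V_i$, and obtain $H_i$ from Lemma~\ref{lem:sparse} with $g=3$ and $\beta=e^{-L}$. Then \ref{B1} holds for large $N$.

Join two vertices $u,u'$ from different parts in $\Gamma$ if
\[
\big\langle\phi(u)^{(p)},\phi(u')^{(q)}\big\rangle>\rho^2\qquad\text{for all }p,q\in[r].
\]
Suppose that \ref{B3} fails for two pairs with images $x,x'$ and $y,y'$. By \eqref{eq:anti}, there are $p$ and $q$ such that $x^{(p)}+x'^{(p)}$ and $y^{(q)}+y'^{(q)}$ both have norm at most $2\rho$. But their inner product is a sum of four terms greater than $\rho^2$, which contradicts the Cauchy--Schwarz inequality.

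For \ref{B2}, choose $x_1,\dots,x_m\in\Omega$ independently and uniformly. Consider the vector of all inner products $\langle x_i^{(p)},x_{i'}^{(q)}\rangle$ with $i<i'$ and $p,q\in[r]$. It is a sum of $d$ independent, identically distributed vectors. The entries of each summand are bounded by $1$, uncorrelated, and have mean zero and variance tending to $1/9$. By the central limit theorem for triangular arrays, after division by $\sqrt d$ it converges in distribution to a vector of independent Gaussians with variance $1/9$. Since $\rho^2=96rC\sqrt d$, the probability that all entries exceed $\rho^2$ tends to a positive constant. Every fiber of $\phi$ has at least $N/(2|\Omega|)$ vertices in each part, so \ref{B2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:exp}(ii)]
For Theorem~\ref{thm:main}(ii), apply Lemma~\ref{lem:bilinear} with $m=r$, $N=\lfloor n/r\rfloor$ and $2C$ in place of $C$. Let $H$ consist of $H_1,\dots,H_r$ and the $r$-cliques of $\Gamma$. By \ref{B1} and \ref{B2}, it has the required independence number and $\Omega(n^r)$ edges.

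Consider a copy of $\TK^r(s)$ in $H$. Two core vertices in the same part can only be covered by an inner edge. Three core vertices in one part would give three inner edges that do not form a hyperforest, so each part contains at most two. By \ref{B3}, at most one part contains two. Hence $s\le r+1$.

For Theorem~\ref{thm:exp}(ii), apply Lemma~\ref{lem:bilinear} with $m=2$, $N=\lfloor n/(2a-2)\rfloor$ and $2C$. Add parts $V_3,\dots,V_a$ of size $2N$, each carrying $R_3(2N)$, and extend $\Gamma$ by joining each new part completely to all other parts. Again let the cross edges be the $r$-cliques of $\Gamma$. There are $(\tau_r(a-1)+o(1))n^r$ of them with at most one vertex in $V_1\cup V_2$, and $\Omega(n^r)$ others. The independence number is as required. As before, the core of an expanded clique has at most three vertices in $V_1\cup V_2$ and at most two in each other part. So it has at most $2a-1$ vertices.
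\end{proof}

\subsection{A multilinear construction}

\begin{proof}[Proof of Theorem~\ref{thm:arb}(ii)]
Take parts $V_1,\dots,V_r$ of size $N=\lfloor n/r\rfloor$, and put
\[
d=\left\lfloor\frac{\log N}{16r\log\log N}\right\rfloor,\qquad L=Ad^{1-1/j},\qquad\rho=4\sqrt L ,
\]
where $A$ is a constant that is large in terms of $C$ and $r$. Let $\Omega=Q^d$, so that $|\Omega|^{16r}\le N$ and $e^{-L}\ge1/|\Omega|$. Let $\phi$ map the vertices to $\Omega$ and be balanced on each part.

Let $\cE$ be the set of $(x_1,\dots,x_r)\in\Omega^r$ with $\|x_1+x_2\|\le2\rho$. If $|U|\ge e^{-L}|\Omega|$, then by Lemma~\ref{lem:conc} there is $z$ such that both $z$ and $-z$ are within distance $\rho$ of $U$. So $\cE$ meets $U^r$. In each part, place the $r$-graph given by Lemma~\ref{lem:sparse} with $g=2$ and $\beta=e^{-L}$. The independence number is then at most $4e^{-L}n+r$, which is small enough.

For each $j$-set $I\subseteq[r]$, define a $j$-linear form on $\mathbb R^d$ by
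\[
P_I(y_1,\dots,y_j)=\sum_{i_1,\dots,i_j\in[d]}\xi^I_{i_1\dots i_j}\,y_{1,i_1}\cdots y_{j,i_j},
\]
where all the coefficients $\xi$ are independent uniform signs. Put $B=4\sqrt{j\log(5j)}$. A set $\{u_1,\dots,u_r\}$ with $u_\ell\in V_\ell$ is a cross edge if
\begin{equation}\label{eq:cross}
P_I\big((\phi(u_\ell))_{\ell\in I}\big)>B\sqrt d\,\rho^j\qquad\text{for every }I.
\end{equation}

\begin{claim}\label{claim}
The signs can be chosen so that there are $\Omega(n^r)$ cross edges, and
\begin{equation}\label{eq:norm}
|P_I(y_1,\dots,y_j)|\le B\sqrt d\,\|y_1\|\cdots\|y_j\|\qquad\text{for all }I\text{ and all }y_1,\dots,y_j\in\mathbb R^d.
\end{equation}
\end{claim}

\begin{poc}
Inequality \eqref{eq:norm} is a standard bound of Kahane--Salem--Zygmund type. The unit sphere has a $\frac1{2j}$-net with at most $(5j)^d$ points. By multilinearity, the maximum of $|P_I|$ over unit vectors is at most twice its maximum over the net. By Hoeffding's inequality, \eqref{eq:norm} fails with probability at most $\binom rj(5j)^{jd}\cdot2e^{-B^2d/8}=o(1)$.

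The right-hand side of \eqref{eq:cross} equals $\lambda d^{j/2}$ for the constant $\lambda=4^jA^{j/2}B$. By the law of large numbers, all but $o(n)$ vertices $u$ satisfy $\|\phi(u)\|^2\ge d/4$. Fix such vertices $u_1,\dots,u_r$. The left-hand side of \eqref{eq:cross} is a sum of independent signs with coefficients of absolute value at most $1$, and its variance is at least $(d/4)^j$. By the Berry--Esseen theorem, it exceeds $\lambda d^{j/2}$ with probability at least $\Pr(Z>2^j\lambda)-o(1)$, where $Z$ is a standard Gaussian. These events are independent for different $I$. So the expected number of cross edges is $\Omega(n^r)$. The outcomes in which \eqref{eq:norm} fails contribute only $o(n^r)$ to this expectation.
\end{poc}

Fix signs as in Claim~\ref{claim}, and suppose that the resulting $r$-graph contains $J^r_j$, with classes $X_1,\dots,X_r$. An inner edge meets every other edge in at most one vertex. Each transversal of $X_1,\dots,X_r$ shares $r-1\ge2$ vertices with another one, so all transversals are cross edges. Comparing transversals that differ in one vertex, we see that each class lies in a single part, and different classes lie in different parts.

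Let $I$ index the parts that contain $X_1,\dots,X_j$. These classes are inner edges. So for each $\ell\in I$, the class in $V_\ell$ has two vertices whose images $x_\ell,x'_\ell$ satisfy $\|x_\ell+x'_\ell\|\le2\rho$. Adding \eqref{eq:cross} over the $2^j$ ways to choose one vertex from each of these pairs gives
\[
P_I\big((x_\ell+x'_\ell)_{\ell\in I}\big)>B\sqrt d\,(2\rho)^j .
\]
This contradicts \eqref{eq:norm}.
\end{proof}

\section{The conjecture of Balogh and Lenz}

Lemma~\ref{lem:sparse} also turns a $\TK^r(s)$-free $r$-graph into an $\cF^r(s)$-free one of almost the same density. The case $r=2$ of Conjecture~\ref{conj} is trivial, so we continue to assume that $r\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Write $\theta=\theta(\TK^r(s))$. Since $\TK^r(s)\in\cF^r(s)$, we have $\theta(\cF^r(s))\le\theta$. For the reverse inequality we may assume that $\theta>0$. Fix $0<\eps<\theta/4$ and put $q=\lceil1/\eps\rceil$. Choose a $\TK^r(s)$-free $r$-graph $H$ with a large number $m$ of vertices such that
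\[
\alpha(H)\le\frac{\eps m}{10q}\qquad\text{and}\qquad e(H)\ge(\theta-\eps)m^r.
\]
Split $V(H)$ into sets $\Omega_1,\dots,\Omega_q$ of nearly equal size. Let $H_0$ consist of the edges of $H$ that meet each $\Omega_i$ at most once and contain only thick pairs. Then $e(H_0)\ge e(H)-m^r/q-O(m^{r-1})\ge(\theta-3\eps)m^r$.

For large $n$, take a balanced map $\phi$ from an $n$-set to $V(H)$, and let $V_i=\phi^{-1}(\Omega_i)$. We define an $r$-graph $H'$ with parts $V_1,\dots,V_q$. Its cross edges are the $r$-sets that $\phi$ maps onto edges of $H_0$. Its inner edges in $V_i$ are given by Lemma~\ref{lem:sparse} with $g=3$ and $\beta=\eps/4$, where $\cE$ is the set of ordered edges of $H[\Omega_i]$. The lemma applies because $\beta|\Omega_i|>\alpha(H)$. We have $\alpha(H')\le\eps n$ and $e(H')\ge(\theta-4\eps)n^r$.

Suppose that $H'$ contains a member of $\cF^r(s)$ with core $S$. Three vertices of $S$ in one part would be covered pairwise by three distinct inner edges, contradicting $3$-sparsity. So $|S\cap V_i|\le2$ for every $i$. If equality holds, then these two vertices lie in an inner edge $e_i$, which $\phi$ maps bijectively onto an edge of $H[\Omega_i]$. Hence $\phi$ is injective on $S$. Moreover, the edges $\phi(e_i)$ are pairwise disjoint, and each contains exactly two vertices of $\phi(S)$. Every other pair in $\phi(S)$ lies in an edge of $H_0$, and is therefore thick. Extending these pairs greedily gives a copy of $\TK^r(s)$ in $H$, a contradiction.

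Thus $\RT(n,\cF^r(s),\eps n)\ge(\theta-4\eps)n^r$ for all large $n$, and we let $\eps\to0$.
\end{proof}

Since the last bound holds for all large $n$, the common value is unchanged if the upper limit in the definition of $\theta$ is replaced by a lower limit.

\section{Concluding Remarks}

We have found the exponent of the transition for $\TK^r(s)$ with $r+2\le s\le 2r$, and for $J^r_j$. We have not found the exact order of $\log(n/f)$ at the transition. The factor $\log\log n$ in our constructions appears because the grid needs polynomially many values in each of its $d$ coordinates.

\begin{question}
For $r+2\le s\le2r$, is $\RT\big(n,\TK^r(s),ne^{-\omega(n)\sqrt{\log n/\log\log n}}\big)=o(n^r)$?
\end{question}

Say that $F$ has \emph{exponent} $\kappa\in(0,1)$ if $\RT(n,F,ne^{-(\log n)^{x}})$ is $o(n^r)$ for all $x>\kappa$ and $\Omega(n^r)$ for all $0<x<\kappa$. By Corollary~\ref{cor} and Theorem~\ref{thm:arb}, the largest exponent of an $r$-graph is $1-1/r$.

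\begin{question}
Does every $r$-graph with exponent at least $1/2$ have exponent $1-1/j$ for some integer $j$?
\end{question}

Finally, Corollary~\ref{cor} does not extend to the linear scale, because $\theta(J^r_2)>0$. Theorem~\ref{thm:arb} and Corollary~\ref{cor} place the $r$-graphs with $\theta(F)=0$ between the $1$-arboreal and the $r$-arboreal ones.

\begin{problem}
Characterize the $r$-graphs $F$ with $\theta(F)=0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHS} J.~Balogh, P.~Hu and M.~Simonovits. Phase transitions in Ramsey--Tur\'an theory. \emph{J. Combin. Theory Ser. B} 114 (2015), 148--169.

\bibitem{BL} J.~Balogh and J.~Lenz. On the Ramsey--Tur\'an numbers of graphs and hypergraphs. \emph{Israel J. Math.} 194 (2013), 45--68. arXiv:1109.4428.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s. On a Ramsey--Tur\'an type problem. \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.

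\bibitem{CF} D.~Conlon and J.~Fox. Graph removal lemmas. In \emph{Surveys in Combinatorics 2013}, Cambridge University Press, 2013, 1--49.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov. Ramsey numbers of sparse hypergraphs. \emph{Random Structures Algorithms} 35 (2009), 1--14.

\bibitem{Er} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ESi} P.~Erd\H{o}s and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica} 2 (1982), 289--295.

\bibitem{FLZ} J.~Fox, P.-S. Loh and Y.~Zhao. The critical window for the classical Ramsey--Tur\'an problem. \emph{Combinatorica} 35 (2015), 435--476.

\bibitem{FR} P.~Frankl and V.~R\"odl. Some Ramsey--Tur\'an type results for hypergraphs. \emph{Combinatorica} 8 (1988), 323--332.

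\bibitem{Le} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Lo} P.-S. Loh. A note on embedding hypertrees. \emph{Electron. J. Combin.} 16 (2009), Note 18.

\bibitem{Mu} D.~Mubayi. A hypergraph extension of Tur\'an's theorem. \emph{J. Combin. Theory Ser. B} 96 (2006), 122--134.

\bibitem{MR} D.~Mubayi and V.~R\"odl. Supersaturation for Ramsey--Tur\'an problems. \emph{Combinatorica} 26 (2006), 315--332.

\bibitem{Ni} V.~Nikiforov. Graphs with many $r$-cliques have large complete $r$-partite subgraphs. \emph{Bull. Lond. Math. Soc.} 40 (2008), 23--25.

\bibitem{Pi} O.~Pikhurko. Exact computation of the hypergraph Tur\'an function for expanded complete 2-graphs. \emph{J. Combin. Theory Ser. B} 103 (2013), 220--225.

\bibitem{Ro} V.~R\"odl. Note on a Ramsey--Tur\'an type problem. \emph{Graphs Combin.} 1 (1985), 291--293.

\bibitem{SS} M.~Simonovits and V.~T. S\'os. Ramsey--Tur\'an theory. \emph{Discrete Math.} 229 (2001), 293--340.

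\bibitem{Su} B.~Sudakov. A few remarks on Ramsey--Tur\'an-type problems. \emph{J. Combin. Theory Ser. B} 88 (2003), 99--106.

\bibitem{Sz} E.~Szemer\'edi. On graphs containing no complete subgraph with 4 vertices (in Hungarian). \emph{Mat. Lapok} 23 (1972), 113--116.

\bibitem{Zy} A.~A. Zykov. On some properties of linear complexes (in Russian). \emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
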